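\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{cpthm}{The Carter--Payne Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\npar}{\operatorname{par}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\let\bar=\overline

\begin{document}
\title[Self-extensions of Specht modules]{Carter--Payne homomorphisms and\\ self-extensions of Specht modules}
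\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In odd characteristic $p$, a Specht module has no self-extensions in degrees $1,\dots,p-3$. We show that in degree $p-2$ almost every Specht module for $\sym n$ has self-extensions, and that they form a space of dimension $\exp(\Theta(\sqrt n))$. In particular, almost every Specht module in characteristic $3$ has a non-split extension by itself. The proof bounds $\Ext^{p-2}(S^\lambda,S^\lambda)$ above and below by spaces of homomorphisms which move $p$ nodes from a column to a row. We construct these homomorphisms by joining a fixed finite set of maps with Carter--Payne maps.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $F$ is a field of odd characteristic $p$, and $S^\lambda$ is the Specht module for $F\sym n$ labelled by the partition $\lambda$. A basic problem is to understand the homomorphisms and extensions between these modules. The best known source of homomorphisms is the following result.

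\begin{cpthm}[\cite{CP}]
Suppose that the partition $\lambda$ is obtained from the partition $\mu$ by raising $\gamma>0$ nodes from row $b$ to row $a<b$. If $\mu_a-\mu_b+b-a+\gamma$ is divisible by a power of $p$ greater than $\gamma$, then $\Hom_{F\sym n}(S^\lambda,S^\mu)\neq0$.
\end{cpthm}

Lyle~\cite{Lyle} proved $q$-analogues of two cases of this theorem, and showed that the homomorphism spaces in those cases are one dimensional when $q\ne-1$. Spaces of larger dimension were later found by Dodge~\cite{Dodge} and Lyle~\cite{Lyle2}. In this paper we use Carter--Payne maps to study the extensions of a Specht module by itself.

In degrees at most $p-3$, extensions between Specht modules agree with extensions between Weyl modules~\cite{CL,KN,HN,PS}. Consequently $\Ext^i(S^\lambda,S^\lambda)=0$ for $0<i\le p-3$. When $p=3$ this says nothing, and it leaves open whether a Specht module can have a non-split self-extension. Geranios, Kleshchev, Morotti and Muth~\cite{GKMM} proved that an irreducible Specht module cannot, and Brundan, Savage and Webster~\cite{BSW} have now proved the Kleshchev--Martin conjecture that no irreducible module can. We know of no earlier example of a Specht module in characteristic $3$ with a self-extension. It turns out that such modules are the rule.

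\begin{mainthm}
There are constants $0<c<C$, depending only on $p$, such that
\[ e^{c\sqrt n}\le\dim\Ext^{p-2}_{F\sym n}(S^\lambda,S^\lambda)\le e^{C\sqrt n}\]
for all but a proportion $O(n^{-1/2})$ of the partitions $\lambda$ of $n$. The upper bound holds for every $\lambda$.
\end{mainthm}

So for almost all $\lambda$, the least positive degree in which $S^\lambda$ has a self-extension is exactly $p-2$. For $p=3$ the theorem concerns $\Ext^1$, and a small example is $S^{(6,3,2,1^3)}$ (Corollary~\ref{example}).

The proof has two parts. Theorem~\ref{sandwich} bounds the dimension of $\Ext^{p-2}(S^\lambda,S^\lambda)$ in terms of homomorphisms for $\sym{n-p}$. These are maps between the modules obtained by deleting $p$ nodes from a row of $\lambda$ and $p$ nodes from a column of $\lambda$. The upper bound applies to every partition, and gives a simple sufficient condition for vanishing (Corollary~\ref{vanish}).

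To use the lower bound we must carry $p$ nodes from the first column of $\lambda$ to its first row. Carter--Payne maps will carry them from column to column, or from row to row, but cannot turn a vertical strip into a horizontal one. In Section~\ref{moving} we find partitions in which such a turn is possible, and one in which the nodes can travel in two independent ways. Some of these come from Rouquier blocks, and the rest from Verma modules for complex Lie superalgebras. In Section~\ref{typical} we show that a typical partition contains many copies of all of them.

We do not determine the homomorphism spaces exactly, and our constants $c$ and $C$ do not match. We treat only the symmetric groups. The argument needs Carter--Payne maps which move $p$ nodes at once, and it does not extend as it stands to Hecke algebras in characteristic zero.

\section{Specht modules and Weyl modules}
Our references are~\cite{James} for symmetric groups and~\cite{Jantzen} for algebraic groups. The dimensions we consider do not change under field extension, so we take $F$ to be algebraically closed.

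For a composition $\alpha$, let $M^\alpha$ be the permutation module on $\alpha$-tabloids, and put $N^\alpha=M^\alpha\otimes\sgn$. We write $\eps_i$ for the $i$th unit vector. For $j,k\ge1$, let
\[\psi_{j,k}:M^\alpha\to M^{\alpha+k(\eps_j-\eps_{j+1})}\]
send a tabloid to the sum of the tabloids obtained by raising $k$ entries from row $j+1$ to row $j$. The kernel intersection theorem \cite[17.18]{James} gives
\begin{equation}\label{kernel}
\bigcap_{j,k\ge1}\Ker\psi_{j,k}=\begin{cases}S^\alpha&\text{if $\alpha$ is a partition},\\0&\text{otherwise}.\end{cases}
\end{equation}
(In the second case, $M^\alpha$ is a non-dominant weight space of tensor space, on which the $\psi_{j,k}$ are the divided powers of the raising operators.)

It is convenient to work with $S_\lambda=(S^\lambda)^*$, which has the same self-extensions as $S^\lambda$. By \cite[8.15]{James} we have $S_\lambda\cong S^{\lambda'}\otimes\sgn$, where $\lambda'$ is the conjugate partition. Hence there are maps
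\[ M^\lambda\twoheadrightarrow S_\lambda\hookrightarrow N^{\lambda'}.\]
By \cite[17.14]{James}, the kernel of the first is filtered by modules $S_\nu$ with $\nu\rhd\lambda$, and the cokernel of the second by modules $S_\nu$ with $\nu\lhd\lambda$. If $\mu$ is $p$-regular, $D^\mu$ denotes the head of $S^\mu$, which is also the socle of $S_\mu$. The Mullineux map $m$ is defined by $D^{m(\mu)}\cong D^\mu\otimes\sgn$.

Let $G=\GL_N(F)$, with $N$ large, and let $\Delta(\lambda)$ be the Weyl module with highest weight vector $z_\lambda$.

\begin{theorem}[\cite{CL,KN,PS}]\label{compare}
For partitions $\lambda,\mu$ of $n$ and $0\le i\le p-3$,
\[\Ext^i_{F\sym n}(S_\lambda,S_\mu)\cong\Ext^i_G(\Delta(\lambda),\Delta(\mu)).\]
In particular this space is zero unless $\lambda\unlhd\mu$.
\end{theorem}

The right hand side is the same for all $N$ at least as large as the number of parts of $\lambda$ and of $\mu$.

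\begin{theorem}[\cite{FL}]\label{removal}
If $\lambda$ and $\mu$ have equal first rows, or equal first columns, then deleting these does not change $\dim\Hom(S_\lambda,S_\mu)$.
\end{theorem}

\begin{definition}
A \emph{horizontal strip} of $\lambda$ consists of the last $p$ nodes of a row $i$ with $\lambda_i-\lambda_{i+1}\ge p$. Its \emph{content} is $\lambda_i-i$. A \emph{vertical strip} consists of the last $p$ nodes of a column $j$ with $\lambda'_j-\lambda'_{j+1}\ge p$. Its content is $j-\lambda'_j$. We write $c(r)$ for the content of a strip $r$, and $\lambda-r$ for the partition left when $r$ is deleted. For strips $r$ and $r'$, set
\[d(r,r')=d_\lambda(r,r')=\dim\Hom_{F\sym{n-p}}(S_{\lambda-r},S_{\lambda-r'}).\]
\end{definition}

Since $\Hom(S_\alpha,S_\beta)\cong\Hom(S_{\beta'},S_{\alpha'})$, conjugating $\lambda$ exchanges the two kinds of strip and reverses the arguments of $d$. The case $\gamma=p$ of the Carter--Payne theorem, and its conjugate, therefore read as follows.

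\begin{lemma}\label{cp}
If $h$ and $h'$ are horizontal strips, $h$ lies above $h'$, and $c(h)\equiv c(h')\pmod{p^2}$, then $d(h,h')\ge1$. If $v$ and $v'$ are vertical strips, $v$ lies to the left of $v'$, and $c(v)\equiv c(v')\pmod{p^2}$, then $d(v',v)\ge1$.
\end{lemma}

We also need a well known fact about the sign module.

\begin{lemma}\label{sign}
For $i\ge0$, $H^i(\sym p,\sgn)\ne0$ if and only if $i\equiv p-2$ or $p-1$ modulo $2p-2$. For $k\ge2$, the group $H^i(\sym k,\sgn)$ is zero if $i<p-2$, and is zero for $i=p-2$ unless $k\in\{p,p+1\}$.
\end{lemma}

\begin{proof}
Let $P$ be generated by a $p$-cycle. The group $N_{\sym p}(P)/P\cong\mathbb F_p^\times$ acts on $H^{2j-1}(P,F)$ and $H^{2j}(P,F)$ by the $j$th power of a faithful character, and on $\sgn$ by the character of order $2$. This gives the first statement.

Write $k=wp+r$ with $0\le r<p$. Restriction to $(\sym p\wr\sym w)\times\sym r$ is injective on cohomology. If $r\ge2$, the $p'$-group $\sym r$ acts non-trivially and all the cohomology vanishes. Otherwise $w\ge1$, and the K\"unneth formula and the Lyndon--Hochschild--Serre spectral sequence give vanishing below degree $w(p-2)$.
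\end{proof}

\section{Self-extensions and homomorphisms}

\begin{theorem}\label{sandwich}
Let $\lambda$ be a partition of $n$.
\begin{enumerate}
\item We have
\[\dim\Ext^{p-2}(S_\lambda,S_\lambda)\le\sum_{h,v}d(h,v),\]
where $h$ runs over the horizontal strips of $\lambda$ and $v$ over its vertical strips.
\item If $\lambda$ has a horizontal strip $h_0$ in its first row and a vertical strip $v_0$ in its first column, then
\[\dim\Ext^{i}(S_\lambda,S_\lambda)\ge d(h_0,v_0)\]
for every $i>0$ congruent to $p-2$ or $p-1$ modulo $2p-2$.
\end{enumerate}
\end{theorem}

Fix a set $X$ of $p$ points, and let $P$ be generated by a $p$-cycle on $X$. The group $\sym{n-p}$ of permutations of the remaining points centralises $P$. As an $FP$-module, $M^\alpha$ is the direct sum of a free module and the span $M^\alpha(P)$ of the tabloids in which $X$ lies in a single row. So the Tate cohomology $\hat H^i(P,M^\alpha)$ is identified, in every degree, with
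\[M^\alpha(P)\cong\bigoplus_a M^{\alpha-p\eps_a},\]
the sum being over those $a$ with $\alpha_a\ge p$. Under this identification a homomorphism between permutation modules acts by the submatrix indexed by the $P$-fixed tabloids. The same remarks apply to $N^\alpha$.

A class $\eta\in\Ext^i(M^\lambda,N^{\lambda'})$ induces an $F\sym{n-p}$-homomorphism
\[\eta(P):\hat H^0(P,M^\lambda)\to\hat H^i(P,N^{\lambda'}).\]
If $R$ is a $P$-fixed $\lambda$-tabloid and $C$ is a $P$-fixed $\lambda'$-tabloid, we write $\eta_{R,C}\in H^i(P,F)$ for the corresponding matrix entry. For $\xi\in\Ext^i(S_\lambda,S_\lambda)$, let $\bar\xi\in\Ext^i(M^\lambda,N^{\lambda'})$ be its composite with $M^\lambda\to S_\lambda$ and $S_\lambda\to N^{\lambda'}$.

\begin{lemma}\label{detect}
The map $\xi\mapsto\bar\xi(P)$ is injective on $\Ext^{p-2}(S_\lambda,S_\lambda)$.
\end{lemma}

\begin{proof}
Let $A=\Ker(M^\lambda\to S_\lambda)$ and $B=N^{\lambda'}/S_\lambda$. By Theorem~\ref{compare} and the filtrations recalled in Section~2, both $\Ext^{p-3}(A,S_\lambda)$ and $\Ext^{p-3}(M^\lambda,B)$ are zero. The two long exact sequences show that $\xi\mapsto\bar\xi$ is injective.

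By Mackey's formula, $\Ext^{p-2}(M^\lambda,N^{\lambda'})$ is the direct sum of the groups $H^{p-2}(\mathrm{Stab}(R,C),\sgn)$, where $(R,C)$ runs over representatives of the orbits on pairs of tabloids. The stabiliser is the product of the symmetric groups on the intersections $R_a\cap C_b$ of the rows of $R$ and $C$. By Lemma~\ref{sign}, a summand is zero unless one intersection has size $p$ or $p+1$ and all the others have size at most $1$. In that case we choose the representative so that the large intersection contains $X$. Then $P$ is a Sylow $p$-subgroup of the stabiliser, so the component of a class $\eta$ in this summand is determined by its restriction $\eta_{R,C}$ to $P$.
\end{proof}

\begin{lemma}\label{filter}
Let $K(\lambda)\subseteq M^\lambda(P)$ be the intersection of the kernels of the maps induced by the $\psi_{j,k}$. Then $K(\lambda)$ has a filtration with one factor for each horizontal strip $h$, and that factor embeds in $S^{\lambda-h}$.
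\end{lemma}

\begin{proof}
A set of entries whose raising produces a $P$-fixed tabloid either avoids $X$ or contains it. Hence $\psi_{j,k}$ maps the $a$th summand to the $a$th summand by $\psi_{j,k}$, and its only other component maps summand $j+1$ to summand $j$. So if $x\in K(\lambda)$ has its last non-zero component $x_a$ in $M^{\lambda-p\eps_a}$, then $x_a$ is killed by every $\psi_{j,k}$. Filter $K(\lambda)$ by the position of the last non-zero component and apply~\eqref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sandwich}]
(1) The map $M^\lambda\to S_\lambda$ kills the images of the transposes of the $\psi_{j,k}$, so $\bar\xi(P)$ factors through the quotient $K(\lambda)^*$ of $M^\lambda(P)$. The submodule $S_\lambda$ of $N^{\lambda'}$ is killed by the $\psi_{j,k}$, so the image of $\bar\xi(P)$ lies in $K(\lambda')\otimes\sgn$. By Lemma~\ref{detect},
\[\dim\Ext^{p-2}(S_\lambda,S_\lambda)\le\dim\Hom_{F\sym{n-p}}(K(\lambda)^*,K(\lambda')\otimes\sgn).\]
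By Lemma~\ref{filter}, the first argument is filtered by quotients of the modules $S_{\lambda-h}$, and the second by submodules of the modules $S_{\lambda-v}$. The bound follows.

(2) Put $\alpha=\lambda-h_0$ and $\beta=\lambda-v_0$. Write $U\circ W$ for the module induced from the $F(\sym p\times\sym{n-p})$-module $U\boxtimes W$. The module $F\circ M^\alpha$ has a basis of pairs consisting of a $p$-set $Y$ and an $\alpha$-tabloid on the complement of $Y$. Adding $Y$ to the first row defines a map $F\circ M^\alpha\to M^\lambda$. It commutes with the $\psi_{j,k}$, so by~\eqref{kernel} it restricts to a map $F\circ S^\alpha\to S^\lambda$. Dualising this map, and twisting the corresponding map for $\lambda'$ by $\sgn$, we obtain
\[ S_\lambda\to F\circ S_\alpha\qquad\text{and}\qquad\sgn\circ S_\beta\to S_\lambda.\]
Choose $0\ne\kappa\in\Ext^i_{F\sym p}(F,\sgn)$. For $\varphi\in\Hom(S_\alpha,S_\beta)$, let $\xi$ be the composite
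\[ S_\lambda\longrightarrow F\circ S_\alpha\xrightarrow{\ \kappa\circ\varphi\ }(\sgn\circ S_\beta)[i]\longrightarrow S_\lambda[i]\]
in the derived category, where the middle arrow is induced from $\kappa\boxtimes\varphi$. It depends linearly on $\varphi$, so it suffices to prove that $\bar\xi\ne0$ when $\varphi\ne0$.

Let $\bar\varphi:M^\alpha\to N^{\beta'}$ be the non-zero map induced by $\varphi$. Then $\bar\xi$ is the composite
\[M^\lambda\longrightarrow F\circ M^\alpha\xrightarrow{\ \kappa\circ\bar\varphi\ }(\sgn\circ N^{\beta'})[i]\longrightarrow N^{\lambda'}[i].\]
The first arrow takes a $p$-set $Y$ out of the first row in all possible ways, and the last adds $Y$ to the first row. Choose tabloids $R^0$ and $C^0$ on the complement of $X$ at which $\bar\varphi$ has a non-zero matrix entry $t$. Since $p$ is odd, no transposition fixes both of them, so $|R^0_1\cap C^0_1|\le1$. Add $X$ to the first rows to obtain $R$ and $C$.

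On restriction to $P$, the middle arrow is a direct sum over the $P$-orbits of $p$-sets $Y$. An orbit can contribute to $\bar\xi_{R,C}$ only if its members lie in $R_1\cap C_1$. The orbit $\{X\}$ contributes $\pm t\cdot\mathrm{res}_P\kappa$. If $|R_1\cap C_1|=p+1$ there is one further orbit, which is regular. Its contribution factors through a free $FP$-module, and is zero because $i>0$. Restriction from $\sym p$ to $P$ is injective, so $\bar\xi_{R,C}\ne0$.
\end{proof}

\begin{corollary}\label{vanish}
We have $\Ext^{p-2}(S^\lambda,S^\lambda)=0$ unless some horizontal strip of $\lambda$ lies above all the nodes of some vertical strip.
\end{corollary}

\begin{proof}
If $d(h,v)\ne0$ then $\lambda-h\unlhd\lambda-v$, and this forces $h$ to lie above $v$.
\end{proof}

\begin{corollary}\label{example}
If $p=3$ and $\lambda=(6,3,2,1^3)$, then $\Ext^1_{F\sym{14}}(S^\lambda,S^\lambda)$ is one dimensional.
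\end{corollary}

\begin{proof}
The only strips are $h_0$ and $v_0$, so the dimension is $d(h_0,v_0)$. Put $\mu=\lambda-v_0=(6,3,2)$, so that $\lambda-h_0=\mu'$. The Mullineux symbol of $\mu$ is $\left(\begin{smallmatrix}6&5\\3&3\end{smallmatrix}\right)$, so $m(\mu)=\mu$ by~\cite{FK}. Thus $D^\mu$ is the head of $S_{\mu'}\cong S^\mu\otimes\sgn$. It is also the socle of $S_\mu$, in which it occurs once. Hence $d(h_0,v_0)=1$.
\end{proof}

\numberwithin{equation}{subsection}
\section{Moving \texorpdfstring{$p$}{p} nodes}\label{moving}
\subsection{Background}
We shall assemble the maps counted by $d(h_0,v_0)$ from pieces of two kinds.

\begin{definition}
A partition $\pi$ is a \emph{turn} if it has a horizontal strip $h$ in its first row and a vertical strip $v$ in its first column with $d_\pi(h,v)\ge1$. Its \emph{span} is $c(h)-c(v)=\pi_1+\pi_1'-2$.

A partition $\pi$ is a \emph{fork} if it has horizontal strips $h$ in its first row and $h'$ in its last row with $c(h)\equiv c(h')\pmod{p^2}$ and $d_\pi(h,h')\ge2$.
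\end{definition}

The aim of this section is the following result.

\begin{theorem}\label{pieces}
There is a fork, and every residue class modulo $p^2$ contains the span of a turn.
\end{theorem}

\subsection{Preliminary results}
We first show that the pieces can be composed without loss.

\begin{lemma}\label{compose}
Let $r$ be a strip of $\lambda$.
\begin{enumerate}
\item If $h,h'$ are horizontal strips, $h$ lies above $h'$, and $h'$ lies above all the nodes of $r$, then $d(h,r)\ge d(h,h')\,d(h',r)$.
\item If $v,v'$ are vertical strips, $v$ lies to the left of $v'$, and $v'$ lies to the left of all the nodes of $r$, then $d(r,v)\ge d(r,v')\,d(v',v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is the conjugate of (1). For (1) we use Weyl modules. Let $h'$ lie in row $b$, and put $\nu=\lambda-h'$ and $\bar\nu=(\nu_1,\dots,\nu_b)$. Write $\Delta_b$ for Weyl modules of the subgroup $\GL_b$ acting on the first $b$ coordinates.

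Let $W$ be the sum of the weight spaces of $\Delta(\lambda-r)$ whose first $b$ coordinates add up to $|\bar\nu|$. By the branching rule~\cite{ABW}, $W$ is filtered as a $\GL_b$-module by modules $\Delta_b(\alpha)$, where $\alpha$ is obtained from $(\lambda_1,\dots,\lambda_b)$ by deleting $p$ nodes. Every such $\alpha$ is dominated by $\bar\nu$. Hence the $\bar\nu$-weight space $W_{\bar\nu}$ generates the bottom of a Weyl filtration, and the natural map
\begin{equation}\label{bottom}
\Delta_b(\bar\nu)\otimes W_{\bar\nu}\to W
\end{equation}
is injective.

A homomorphism $\chi:\Delta(\lambda-h)\to\Delta(\nu)$ is determined by $\chi(z_{\lambda-h})$. By weights, this vector lies in the $\GL_b$-submodule generated by $z_\nu$, which is $\Delta_b(\bar\nu)$. A homomorphism $\omega:\Delta(\nu)\to\Delta(\lambda-r)$ is determined by $\omega(z_\nu)\in W_{\bar\nu}$. The vector $\omega\chi(z_{\lambda-h})$ is the image of $\chi(z_{\lambda-h})\otimes\omega(z_\nu)$ under~\eqref{bottom}. So composition is injective on the tensor product of the two homomorphism spaces.
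\end{proof}

Let $\alpha_i=\eps_i-\eps_{i+1}$, and let $e_i^{(k)}$ and $f_i^{(k)}$ be the usual divided powers in the algebra of distributions $\Dist(G)$. A weight vector is \emph{singular} if it is killed by every $e_i^{(k)}$ with $k\ge1$. The singular vectors of dominant weight $\sigma$ in $\Delta(\tau)$ correspond to the homomorphisms $\Delta(\sigma)\to\Delta(\tau)$. Call a weight \emph{close} to $\tau$ if it has the form $\tau-\sum k_i\alpha_i$ with $0\le k_i\le p$.

For a standard parabolic subgroup $Q$ with Levi factor $L$, let
\[M_L(\tau)=\Dist(G)\otimes_{\Dist(Q)}\Delta_L(\tau)\]
be the generalised Verma module.

\begin{lemma}\label{shallow}
Suppose that $\tau$ is dominant and that $\tau_i-\tau_{i+1}\ge p$ whenever $\alpha_i$ is not a root of $L$. Then the surjection $M_L(\tau)\to\Delta(\tau)$ is bijective on the weight spaces close to $\tau$.
\end{lemma}

\begin{proof}
Weyl's formula writes the character of $\Delta(\tau)$ as that of $M_L(\tau)$ plus a signed sum of other generalised Verma characters. Each of these has highest weight at most $\tau-(\tau_i-\tau_{i+1}+1)\alpha_i$ for some $\alpha_i$ which is not a root of $L$.
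\end{proof}

\begin{lemma}\label{stretch}
If there is a turn of span $t$, then there is a turn of span $t+p(j+1)$ for every $j\ge1$.
\end{lemma}

\begin{proof}
Let $\pi$ be the given turn, and put
\[\lambda=(\pi_1+p-2+pj,\ \pi_1+p-2,\ \pi_1,\ \pi_2,\dots).\]
Let $h$ and $h'$ be the horizontal strips in rows $1$ and $3$, and $v$ the vertical strip in column $1$. Then $c(h)-c(v)=t+p(j+1)$, and $d(h',v)\ge1$ by Theorem~\ref{removal}. By Lemma~\ref{compose} it is enough to show that $d(h,h')\ge1$.

Put $\tau=\lambda-h'$, so that $\tau_1-\tau_2=pj$ and $\tau_2-\tau_3=2p-2$. With $f_{12}=[f_2,f_1]$, the commutation relations give, in characteristic $p$,
\[f_1^{(p-1)}f_2^{(p)}f_1=f_1^{(p-1)}f_{12}f_2^{(p-1)}=f_2f_1^{(p)}f_2^{(p-1)}.\]
Let $u$ be the result of applying this element to $z_\tau$. It has weight $\lambda-h$. The middle expression is a Poincar\'e--Birkhoff--Witt monomial, so $u\ne0$ by Lemma~\ref{shallow}, applied to $L=\GL_1\times\GL_1\times\GL_{N-2}$.

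Suppose that $x$ has weight $\mu$ and is killed by $e_i^{(l)}$ for all $l\ge1$, and that $0<k<p$ with $\mu_i-\mu_{i+1}+1\equiv k\pmod p$. Then $f_i^{(k)}x$ is also killed by these operators, because
\[e_i^{(l)}f_i^{(k)}x=\binom{\mu_i-\mu_{i+1}-k+l}{l}f_i^{(k-l)}x=0\qquad(1\le l\le k).\]
Apply this twice to the first expression for $u$, with $k=1$ and then $k=p-1$. This shows that every $e_1^{(l)}$ kills $u$. The third expression, with $k=p-1$ and then $k=1$, does the same for $e_2^{(l)}$. The remaining raising operators commute with $f_1^{(k)}$ and $f_2^{(k)}$, so $u$ is singular.
\end{proof}

\subsection{Rouquier blocks}
Take an abacus with $p$ runners, displaying a $p$-core. Number the runners so that their first empty positions are $q_0<\dots<q_{p-1}$, and suppose that $q_i-q_{i-1}>p(p-1)$ for each $i$. The partitions of weight $p-1$ with this core form a Rouquier block. We label them by their quotients $(\nu^0,\dots,\nu^{p-1})$. Such a partition $\mu$ is $p$-regular exactly when $\mu^0=\varnothing$, and then
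\begin{equation}\label{rock}
[S^\nu:D^\mu]=\sum\ \prod_{i=0}^{p-1}c^{\nu^i}_{\alpha^i\beta^i}\prod_{i=1}^{p-1}c^{\mu^i}_{\beta^{i-1}(\alpha^i)'}.
\end{equation}
Here the factors are Littlewood--Richardson coefficients, and the sum is over partitions $\alpha^i,\beta^i$ with $\alpha^0=\beta^{p-1}=\varnothing$. This is due to Chuang and Tan~\cite{CT}; see also~\cite{JLM}. The order in which the runners appear is immaterial, by the equivalences of Scopes~\cite{Scopes}.

\begin{proposition}\label{rockturn}
If $t\not\equiv-1\pmod p$, there is a turn whose span is congruent to $t$ modulo $p$.
\end{proposition}

\begin{proof}
Choose the $q_i$ with $q_{p-1}-q_0\equiv t+1\pmod p$, and let $\pi$ have quotient $((1),\dots,(1))$. Moving the bead at $q_{p-1}$ back up its runner deletes a horizontal strip $h$ from the first row. Moving the bead at $q_0$ back up deletes a vertical strip $v$ from the first column. The last bead is at $q_{p-1}$ and the first gap is at $q_0-p$, so $c(h)-c(v)=q_{p-1}-q_0+p-1\equiv t$.

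The partition $\mu=\pi-v$ has quotient $(\varnothing,(1),\dots,(1))$ and is $p$-regular. By~\eqref{rock}, $D^\mu$ occurs in $S^\nu$ exactly when the quotient of $\nu$ can be formed by placing, for each $i=1,\dots,p-1$, one node in component $i$ or component $i-1$. Always choosing $i-1$ gives $\pi-h$.

We compare the sums of the contents of the nodes of these partitions. Moving a bead from $x$ to $x+p$ increases this sum by $px$ plus a constant. So, relative to $\pi-h$, each choice of component $i$ gains $p(q_i-q_{i-1})>p^2$. Each component with two nodes loses at most $p^2$, and such a component $i$ arises only when component $i$ was chosen for the $i$th node. Hence $\pi-h$ has the strictly smallest content sum among these $\nu$.

On the other hand, $[S^\nu:D^\mu]=[S^{\nu'}:D^{m(\mu)}]$. So $m(\mu)'$ is one of these $\nu$, and it is dominated by all the others. Therefore $\pi-h=m(\mu)'$. The head of $S_{\pi-h}\cong S^{m(\mu)}\otimes\sgn$ is thus $D^\mu$, which is the socle of $S_{\pi-v}$.
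\end{proof}

\subsection{Lie superalgebras}
The remaining turn and the fork come from characteristic zero. We use~\cite{CW} for standard facts about $\gl(k|l)$ over $\mathbb C$.

Consider words in which each letter is an integer $a$ or a barred integer $\bar a$. A word $s$ specifies an ordered homogeneous basis of a superspace, with odd vectors at the barred letters. It therefore specifies a Lie superalgebra $\gl(k|l)$ and a Borel subalgebra. Let $(\eps_i,\eps_i)$ be $1$ or $-1$ according as the $i$th letter is unbarred or barred. Let $M(s)$ be the Verma module whose highest weight $\Lambda$ has $(\Lambda+\rho,\eps_i)$ equal to the value of the $i$th letter. Here $\rho$ has the usual integral normalisation. Write $L(s)$ for the head of $M(s)$, and $y_\alpha$ for a root vector of weight $-\alpha$. Shifts of parity are ignored. We need the following facts.

\begin{itemize}
\item[(V1)] If $a\ne b$, then exchanging adjacent letters $a$ and $\bar b$ does not change $M(s)$ or $L(s)$, up to isomorphism.
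\item[(V2)] We have $L(\cdots\bar a,a\cdots)\cong L(\cdots a-1,\bar{a-1}\cdots)$. If the letters $a$ and $\bar a$ are adjacent in $s$, with simple root $\alpha$, then $y_\alpha$ kills the highest weight vector of $L(s)$. Applied to the generator of $M(s)$, it gives a non-zero image of the Verma module with these two letters exchanged.
\item[(V3)] If $a<b$ there is an injection $M(\cdots a,b\cdots)\to M(\cdots b,a\cdots)$.
\item[(V4)] Parabolic induction extends a map between the Verma modules of consecutive subwords to one between the Verma modules of the whole words. It preserves injectivity.
\end{itemize}

Let $Z$ be the word $(2,3,\dots,p,\bar p,\dots,\bar3,\bar2)$.

\begin{lemma}\label{superturn}
The module $L(1,Z,\bar1)$ embeds in $M(p+1,Z,\bar{p+1})$.
\end{lemma}

\begin{proof}
Write $\gl(p|p)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ as usual, and let
\[s=(2,3,\dots,p+1,\bar{p+1},\dots,\bar3,\bar2).\]
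The module $M(s)$ is induced from an antidominant, and hence simple, Verma module $M_0$ for $\mathfrak g_0$. This Verma module embeds in every other one with the same central character and integral highest weight. So $M(s)$ embeds in $M(p+1,Z,\bar{p+1})$.

Now $M(s)=\bigwedge\mathfrak g_{-1}\otimes M_0$. Every non-zero submodule meets the simple $\mathfrak g_0$-module $\bigwedge^{\rm top}\mathfrak g_{-1}\otimes M_0$, which therefore generates a simple submodule. This is a highest weight module for the Borel subalgebra containing $\mathfrak g_{-1}$, namely
\[L(\bar{p+1},\dots,\bar3,\bar2,2,3,\dots,p+1).\]
Move the unbarred letters $2,3,\dots,p+1$ in turn to the left of all the barred letters, using (V1) and (V2). The letter $a$ passes $\bar1,\dots,\bar{a-2}$ unchanged. It then meets $\bar a$, and both values drop to $a-1$. All the barred letters it meets after that are larger. We finish with $L(1,Z,\bar1)$.
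\end{proof}

Reversing the parity of the superspace changes the sign of the form. Combined with a twist by a character, it acts on words by $a\mapsto\bar{p+2-a}$ and $\bar a\mapsto p+2-a$. Let $Z^*$ be the image of $Z$. Its values also lie in $\{2,\dots,p\}$.

\begin{lemma}\label{superfork}
If $s=(1,Z,\bar1,Z^*,p+1)$ and $t=(p+1,Z,\bar1,Z^*,1)$, then $\dim\Hom(M(s),M(t))\ge2$.
\end{lemma}

\begin{proof}
Let $z$ generate $M(s)$, and let $\alpha$ be the simple root belonging to the letters $p,\bar p$ of $Z$. We construct two non-zero maps, only one of which kills $y_\alpha z$.

Lemma~\ref{superturn}, its image under reversal of parity, and (V4) give maps
\[M(s)\to M(p+1,Z,\bar{p+1},Z^*,p+1)\to M(t).\]
The composite sends $z$ to $\theta_1\theta_2$ times the generator of $M(t)$. Here $\theta_1\neq0$ involves only negative roots supported on the middle letter and those to its left, and $\theta_2\neq0$ only those supported on the middle letter and those to its right. These sets of roots are disjoint, so $\theta_1\theta_2\ne0$ by the Poincar\'e--Birkhoff--Witt theorem. By (V2) we have $y_\alpha\theta_1=0$, so this map kills $y_\alpha z$.

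For the second map, note first that the composite
\[M(1,\bar1,p+1)\cong M(1,p+1,\bar1)\to M(p+1,1,\bar1)\to M(p+1,\bar1,1)\]
of maps from (V1), (V3) and (V2) is non-zero. Indeed its image contains $y_\gamma^p\,y_\beta$ times the generator, where $\beta$ is the second simple root and $\gamma$ is the even positive root, and $y_\gamma$ acts injectively. Use (V4) to obtain the middle arrow in
\[M(s)\to M(Z,1,\bar1,p+1,Z^*)\to M(Z,p+1,\bar1,1,Z^*)\to M(t).\]
The outer arrows are injections given by (V1) and (V3). They exist because the values in $Z$ and $Z^*$ lie strictly between $1$ and $p+1$.

The first arrow is induced from the Levi subalgebra whose blocks are the letters to the left of the middle letter, the middle letter, and the letters to its right. So it sends $y_\alpha z$ to $\zeta$ times the generator, where $\zeta\ne0$ involves only negative roots of that subalgebra. The second arrow sends the generator to $\theta$ times the generator, where $\theta\ne0$ involves only roots supported on the three central letters. Again the two sets of roots are disjoint, so $\zeta\theta\ne0$. Hence the composite does not kill $y_\alpha z$.
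\end{proof}

We now pass to general linear groups. Let $s$ be a word with values in $I=\{1,\dots,p+1\}$. Replace each letter $a$ by a block with the single entry $a$. Replace each letter $\bar a$ by a block consisting of the $p$ elements of $I\setminus\{a\}$ in decreasing order. This gives a sequence $\hat s$, of length $N$ say, and its blocks determine a Levi subgroup $L$ of $\GL_N$. Put $\rho_N=(0,-1,\dots,1-N)$, and let $M^{\mathbb C}_L(\tau)$ be the complex generalised Verma module.

Brundan, Losev and Webster~\cite{BLW} prove that category $\mathcal O$ for $\gl(k|l)$, for any order of the parities, and parabolic category $\mathcal O$ for $\gl_N$, are tensor product categorifications. They also prove that these may be truncated to a finite interval, and that tensor product categorifications of a given type are unique. Fix the positions of the bars. It follows that the highest weight subquotient of category $\mathcal O$ for $\gl(k|l)$ indexed by the words with values in $I$ is equivalent to a sum of blocks of parabolic category $\mathcal O$, with $M(s)$ corresponding to $M_L^{\mathbb C}(\hat s-\rho_N)$. A non-zero map out of $M(s)$ stays non-zero in the subquotient, since the head $L(s)$ survives. So for two such words,
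\begin{equation}\label{blw}
\dim\Hom(M^{\mathbb C}_L(\hat s-\rho_N),M^{\mathbb C}_L(\hat t-\rho_N))\ge\dim\Hom(M(s),M(t)).
\end{equation}

\begin{lemma}\label{transfer}
Let $s$ and $t$ be as in~\eqref{blw}, with $\hat s$ close to $\hat t$. Let $\zeta\in p^2\mathbb Z^N$ be constant on blocks, and suppose that it drops by a sufficiently large amount from each block to the next. Put $\sigma=\hat s-\rho_N+\zeta$ and $\tau=\hat t-\rho_N+\zeta$. Then
\[\dim\Hom_G(\Delta(\sigma),\Delta(\tau))\ge\dim\Hom(M(s),M(t)).\]
\end{lemma}

\begin{proof}
The module $M_L^{\mathbb C}(\hat t-\rho_N)$ has a $\mathbb Z$-form, induced from the Weyl lattice for $L$, whose reduction is $M_L(\hat t-\rho_N)$. Singular vectors are the solutions of integral linear equations. So the dimension of the space of singular vectors of weight $\hat s-\rho_N$ cannot decrease on reduction.

Adding $\zeta$ does not change the module structure over the lowering operators. On weight spaces close to the highest weight, only the $e_i^{(k)}$ with $k\le p$ act non-trivially. Their matrices depend on the highest weight through binomial coefficients $\binom{x}{j}$ with $j\le p$, and these depend modulo $p$ only on $x$ modulo $p^2$. So adding $\zeta$ does not change the dimension of the space of singular vectors either. Now apply~\eqref{blw} and Lemma~\ref{shallow}.
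\end{proof}

\subsection{Summary}
\begin{proof}[Proof of Theorem~\ref{pieces}]
Apply Lemma~\ref{transfer} to the words of Lemma~\ref{superfork}. Here $\tau-\sigma=p(\eps_1-\eps_N)$. After twisting by a power of the determinant we may assume that $\tau_N=0$. Then $\pi=\tau+p\eps_N$ is a partition, with horizontal strips $h$ in its first row and $h'$ in its last row, and $\pi-h=\sigma$ and $\pi-h'=\tau$. Moreover
\[c(h)-c(h')\equiv\hat t_1-(\hat t_N+p)=0\pmod{p^2}.\]
So $\pi$ is a fork.

Next apply Lemma~\ref{transfer} to $s=(1,Z,\bar1)$ and $t=(p+1,Z,\bar{p+1})$, using Lemma~\ref{superturn}. The last blocks of $\hat s$ and $\hat t$ are $(p+1,\dots,2)$ and $(p,\dots,1)$. So
\[\tau-\sigma=p\eps_1-(\eps_{N-p+1}+\dots+\eps_N).\]
The last $p$ entries of $\tau$ are equal, and we may assume that they are zero. Replacing each of them by $1$ gives a partition $\pi$ with $\pi-h=\sigma$ and $\pi-v=\tau$, where $h$ is in the first row and $v$ in the first column. So $\pi$ is a turn, of span
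\[\pi_1+N-2\equiv\hat t_1-\hat t_N-1\equiv-1\pmod p.\]

Together with Proposition~\ref{rockturn}, this gives a turn with span in every class modulo $p$. Lemma~\ref{stretch} then gives one in every class modulo $p^2$.
\end{proof}

\numberwithin{equation}{section}
\section{Almost all Specht modules}\label{typical}
Write $m_j(\lambda)$ for the number of parts of $\lambda$ equal to $j$, and $\npar(n)$ for the number of partitions of $n$. We use the Hardy--Ramanujan estimate
\begin{equation}\label{hr}
\npar(n)=\frac{e^{2\pi\sqrt{n/6}}}{4\sqrt3\,n}\bigl(1+O(n^{-1/2})\bigr).
\end{equation}
We begin with the upper bound.

\begin{proposition}\label{upper}
For every partition $\lambda$ of $n$,
\[\dim\Ext^{p-2}(S^\lambda,S^\lambda)\le n^2\bigl((n+1)\npar(n)\bigr)^{2p}.\]
\end{proposition}

\begin{proof}
By Theorem~\ref{sandwich}(1), it suffices to bound $d(h,v)$ by $((n+1)\npar(n))^{2p}$, for $h$ in row $i$ and $v$ in column $j$. This number is at most $\dim\Hom(M^{\lambda-h},N^{(\lambda-v)'})$. By Mackey's formula, the latter is the number of $0$--$1$ matrices $B$ with row sums $\lambda-p\eps_i$ and column sums $\lambda'-p\eps_j$.

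Form a directed graph on the rows and columns of $\lambda$. Draw an edge from row $a$ to column $b$ if $(a,b)$ is a node of $\lambda$ and $B_{ab}=0$. Draw an edge from column $b$ to row $a$ if $(a,b)$ is not a node and $B_{ab}=1$. The graph determines $B$. Row $i$ has $p$ more outgoing than incoming edges, column $j$ has $p$ more incoming than outgoing edges, and every other vertex is balanced.

Along a directed path, the lengths of the rows strictly decrease and the lengths of the columns strictly increase. So the graph is acyclic, and is a union of $p$ paths from row $i$ to column $j$. Each path is determined by its vertices, and contains at most one row and one column of each length. The number of possible paths is therefore at most
\[\prod_k(m_k(\lambda)+1)\prod_k(m_k(\lambda')+1).\]
Each product counts the sub-multisets of the parts of a partition of $n$, so is at most $(n+1)\npar(n)$.
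\end{proof}

Say that $\pi$ \emph{occurs} in $\lambda$ at $b\ge0$ if $m_{b+j}(\lambda)=m_j(\pi)$ for $1\le j\le\pi_1$. The \emph{range} of the occurrence is $\{b+1,\dots,b+\pi_1\}$. If $\lambda$ has $a$ parts greater than $b+\pi_1$, then deleting its first $a$ rows and first $b$ columns leaves $\pi$. So the strips of $\pi$ give strips of $\lambda$, whose contents are increased by the \emph{shift} $b-a$. By Theorem~\ref{removal}, $d_\lambda$ agrees with $d_\pi$ on these strips.

By Theorem~\ref{pieces} we may fix a finite list consisting of a fork and one turn for each span modulo $p^2$. Fix also a partition $\Omega$ in which every member of the list occurs with every shift modulo $p^2$. To construct $\Omega$, stack $p^2$ copies of each member one above another, which fixes the numbers $a$. Then choose the numbers $b$ from the bottom upwards, in the required classes and with disjoint ranges. Whenever $\Omega$ occurs in $\lambda$, every member of the list occurs in $\lambda$ with every shift modulo $p^2$, inside the range of that occurrence.

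\begin{proposition}\label{lower}
Suppose that $\lambda$ has a horizontal strip $h_0$ in its first row and a vertical strip $v_0$ in its first column, and that $\Omega$ occurs $K+3$ times in $\lambda$ with disjoint ranges. Then $d(h_0,v_0)\ge2^K$.
\end{proposition}

\begin{proof}
Discard the highest and lowest occurrences, so that the others avoid the first row and the first column. All congruences below are modulo $p^2$.

In each of the highest $K$ remaining occurrences, choose a fork whose upper strip has content congruent to $c(h_0)$. Call its strips $h_i$ and $h_i'$, for $i=1,\dots,K$ from the top. In the last occurrence choose a turn, with strips $h$ and $v$, whose span is congruent to $c(h_0)-c(v_0)$ and which has $c(h)\equiv c(h_0)$. Then $c(v)\equiv c(v_0)$.

The horizontal strips
\[h_0,\ h_1,\ h_1',\ \dots,\ h_K,\ h_K',\ h\]
are listed from top to bottom, lie above $v$, and have congruent contents. By Lemma~\ref{cp}, $d$ is at least $1$ on each consecutive pair. Also $d(h_i,h_i')\ge2$ and $d(h,v)\ge1$. Applying Lemma~\ref{compose}(1) repeatedly from the bottom upwards gives $d(h_0,v)\ge2^K$.

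Finally $d(v,v_0)\ge1$ by Lemma~\ref{cp}, and $v$ lies to the right of $v_0$ and to the left of $h_0$. Lemma~\ref{compose}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The upper bound follows from Proposition~\ref{upper} and~\eqref{hr}. For the lower bound, by Theorem~\ref{sandwich}(2), it is enough to show that almost all $\lambda$ satisfy the hypotheses of Proposition~\ref{lower} with $K$ at least a fixed positive multiple of $\sqrt n$.

Take a partition of $n-2p$, add $p$ to its first part, and append $p$ parts equal to $1$. The result has strips $h_0$ and $v_0$. So by~\eqref{hr}, the proportion of partitions of $n$ having both strips is at least
\[\npar(n-2p)/\npar(n)=1-O(n^{-1/2}).\]

To count occurrences of $\Omega$ we use Fristedt's method~\cite{Fristedt}. Put $u=\pi/\sqrt{6n}$ and $x=e^{-u}$. Choose a random partition whose multiplicities are independent, with $m_j=k$ having probability $x^{jk}(1-x^j)$. Conditioned on having size $n$, it is uniformly distributed. We have
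\[-\sum_{j\ge1}\log(1-x^j)=\sum_{k\ge1}\frac1{k(e^{ku}-1)}\le\frac{\pi^2}{6u}=\pi\sqrt{n/6},\]
and $x^n=e^{-\pi\sqrt{n/6}}$. So by~\eqref{hr} the probability $\npar(n)x^n\prod_j(1-x^j)$ of having size $n$ is at least a constant multiple of $1/n$.

For $\sqrt n\le j\le2\sqrt n$, the numbers $x^j$ lie in a fixed compact subinterval of $(0,1)$. This interval of values of $j$ contains $\sqrt n/\Omega_1-O(1)$ disjoint ranges of length $\Omega_1$. The partition $\Omega$ occurs in these ranges independently, each time with probability at least some $\delta>0$ depending only on $p$. By the Chernoff bound, the probability of fewer than $\delta\sqrt n/(2\Omega_1)$ occurrences is at most $e^{-\delta'\sqrt n}$ for large $n$, where $\delta'>0$ depends only on $p$. After conditioning on the size it is $O(ne^{-\delta'\sqrt n})$, which is $O(n^{-1/2})$.
\end{proof}

By Theorem~\ref{sandwich}(2), the lower bound of the Main Theorem holds, for the same partitions, in every positive degree congruent to $p-2$ or $p-1$ modulo $2p-2$.

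\end{document}
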